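\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Semisimple monodromy forces positive Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective manifold and $\rho$ a large linear representation of $\pi_1(X)$. Deng and Wang conjectured that if $\rho$ has semisimple algebraic monodromy on every subvariety, then every conormal variety in $T^*X$ has positive intersection number with the zero section. We prove this for representations in characteristic zero. We also show that if $\rho$ is large, complex and completely reducible, then $\chi(X)\neq0$ exactly when $X$ is of general type. As a consequence, an aspherical compact K\"ahler manifold with complex linear fundamental group has $\chi=0$ if and only if that group has a nontrivial abelian normal subgroup.
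\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a connected complex projective manifold $X$ of dimension $n$, Euler characteristics can be computed inside the cotangent bundle. An irreducible subvariety $Z\subset X$ has a conormal variety $T^*_ZX$, and we write
$$e(Z)=T^*_ZX\cdot T^*_XX$$
for its intersection number with the zero section. If $Z$ is smooth, then $e(Z)=(-1)^{\dim Z}\chi(Z)$. A nonzero perverse sheaf $\mathcal P$, with coefficients in any field, has a nonzero effective characteristic cycle $\sum m_iT^*_{Z_i}X$, and Kashiwara's index theorem \cite{KS} gives
\begin{equation}\label{index}
\chi(X,\mathcal P)=\sum m_i\,e(Z_i).
\end{equation}

The sign problem of Hopf and Thurston suggests that these numbers are controlled by $\pi_1(X)$. Gromov \cite{Gr} proved $e(X)>0$ for K\"ahler hyperbolic $X$. Liu--Maxim--Wang \cite{LMW} and Arapura--Wang \cite{AW} extended the problem to perverse sheaves. Call a representation $\rho:\pi_1(X)\to GL_N(K)$ \emph{large} if $\rho(\pi_1(Z_{\rm norm}))$ is infinite for every irreducible $Z$ of positive dimension, where $Z_{\rm norm}$ is the normalization. Deng and Wang \cite{DW} proved that $e(Z)\geq 0$ for all $Z$ as soon as a large representation exists. Abelian varieties show that equality can occur. In the introduction of \cite{DW} it is conjectured that equality never occurs if all the groups $\rho(\pi_1(Z_{\rm norm}))$ have semisimple Zariski closure.

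We prove this conjecture in characteristic zero. Since $\pi_1(X)$ is finitely generated, we may take $K=\C$. Semisimple groups are allowed to be disconnected.

\begin{thm}\label{main}
Let $\rho:\pi_1(X)\to GL_N(\C)$ be large. Assume that the Zariski closure of $\rho(\pi_1(Z_{\rm norm}))$ is semisimple for every irreducible $Z\subset X$ of positive dimension. Then $e(Z)>0$ for every irreducible $Z\subset X$. In particular, $\chi(X,\mathcal P)>0$ for every nonzero perverse sheaf $\mathcal P$.
\end{thm}

For $X$ itself we can drop the assumption on subvarieties and determine the case of equality.

\begin{thm}\label{gentype}
Assume that $\pi_1(X)$ has a large, completely reducible complex representation. Then $(-1)^n\chi(X)>0$ if $X$ is of general type, and $\chi(X)=0$ otherwise.
\end{thm}

Extending a theorem of Gottlieb, Rosset \cite{Ro} showed that a finite aspherical complex has $\chi=0$ if its fundamental group has a nontrivial abelian normal subgroup. Theorem \ref{gentype} yields a converse.

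\begin{cor}\label{asph}
Let $M$ be an aspherical compact K\"ahler manifold of dimension $n$ such that $\pi_1(M)$ embeds in some $GL_N(\C)$. If $\pi_1(M)$ has no nontrivial abelian normal subgroup, then $(-1)^n\chi(M)>0$.
\end{cor}

The proofs have a symplectic part and a Hodge-theoretic part, which we now describe in turn.

\subsection{Dilating holomorphic Lagrangians}

Jin \cite{Jin} showed that an exact holomorphic Lagrangian brane $L\subset T^*X$ represents a perverse sheaf, up to shift. The method is to dilate $L$ along the cotangent fibers until it becomes conic. Intersection points of holomorphic Lagrangians cannot cancel, so the limit is an effective cycle, and it computes the characteristic cycle of the sheaf.

We use a similar dilation on the level of cycles, at both of its ends. From a holomorphic one-form $\alpha$ on a cover of $Z$ we build a holomorphic Lagrangian $L_\alpha$. The family $t\cdot L_\alpha$ joins a multiple of $T^*_ZX$ at $t=0$ to an effective sum of smaller conormal varieties at $t=\infty$. For multivalued forms defined on all of $X$, the second limit is the vanishing cycle construction of \cite{DW}. A weak inequality follows by induction even when this limit is zero. For a strict inequality we have to prove that $L_\alpha$ does meet the zero section. For $X$ of general type, this is an extension of the theorem of Popa and Schnell \cite{PS} to multivalued forms (Theorem \ref{zeros}).

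\subsection{Non-abelian Hodge theory}

The induction stops at subvarieties on which a period map has discrete fibers. There $e(Z)\geq0$ was obtained in \cite{AW} from the nefness of a vector bundle. We obtain $e(Z)>0$ by writing the top Chern form of that bundle as an average of quaternionic determinants.

For Theorem \ref{main} we must also produce a period map on a singular $Z$ for which no $L_\alpha$ with $\alpha\ne0$ meets the zero section. In this case the relevant Higgs fields turn out to be nilpotent, so only finitely many local systems of a certain kind occur on $Z$. A counting argument due to Esnault--Groechenig \cite{EG} and de Jong--Esnault \cite{dJE} then shows that they are integral.

\subsection{Organization}

Section \ref{dilation} constructs $L_\alpha$ and its conic limit. Section \ref{meeting} gives a criterion for $L_\alpha$ to meet the zero section. Section \ref{period} treats period maps. Section \ref{proofs} proves the results above, and ends with a partial result in positive characteristic, where we do not settle the conjecture. Appendix \ref{NAH} lists the facts from non-abelian Hodge theory that we use, and Appendix \ref{arith} contains the integrality argument.

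\section{Holomorphic Lagrangians and their conic limits}\label{dilation}

\subsection{The Nash bundle}

Let $Z\subset X$ be irreducible of dimension $d$.

\begin{definition}
A \emph{model} of $Z$ is a morphism $f:Y\to X$ from a connected projective manifold, generically finite onto $Z$, such that the image $\cN$ of $f^*\Omega_X\to\Omega_Y$ is locally free. We call $\cN$ the \emph{Nash bundle}.
\end{definition}

Any resolution of the Nash blow-up of $Z$ is a model. A smooth projective generically finite cover of a model is again a model, and its Nash bundle is the pull-back of $\cN$. A section of $\cN$ is in particular a holomorphic one-form on $Y$. By its \emph{zeros} we always mean its zeros as a section of the vector bundle $\cN$.

\subsection{Construction of $L_\alpha$}

For $\alpha\in H^0(Y,\cN)$, let $F_\alpha\subset f^*T^*X$ be the set of covectors whose image in $\cN$ is the value of $\alpha$. This is an affine bundle of rank $n-d$ over $Y$. The natural map $F_\alpha\to T^*X$ is proper and generically finite onto its image. Let $L_\alpha$ be the push-forward of the cycle $[F_\alpha]$. Then
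$$L_0=\deg(f)\,[T^*_ZX],\qquad t\cdot L_\alpha=L_{t\alpha}\quad(t\in\C^*).$$
The tautological one-form of $T^*X$ and the form $\alpha$ have the same pull-back to $F_\alpha$. Holomorphic forms on $Y$ are closed, so $L_\alpha$ is Lagrangian. It meets the zero section exactly along $f(\{\alpha=0\})$.

\begin{prop}\label{limit}
There are irreducible subvarieties $Z_i$ and integers $m_i>0$ such that
$$\deg(f)\,e(Z)=\sum_i m_i\,e(Z_i),\qquad \bigcup_iZ_i=f(\{\alpha=0\}).$$
In particular, the sum is nonempty if $\alpha$ has a zero.
\end{prop}

\begin{proof}
Write $L_\alpha=m[L]$ with $L$ irreducible. Let $\mathcal L\subset T^*X\times\C$ be the closure of $\{(\xi,s):s\neq0,\ s\xi\in L\}$, and let $C$ be its fiber over $s=0$. This is the deformation to the normal cone \cite[Chapter 5]{Fu}, so $C$ is the normal cone of $L\cap T^*_XX$ in $L$. Hence $C$ is conic of pure dimension $n$, its image in $X$ is $f(\{\alpha=0\})$, and $[C]$ is rationally equivalent to $[L]$.

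We check that $C$ is Lagrangian. At a general point of any component of $\{s=0\}$, the normalization of $\mathcal L$ is smooth, and $s=u^k$ for a local coordinate $u$. The pull-back of the symplectic form vanishes on the hypersurfaces $\{u=c\}$ for $c\ne0$. By continuity it vanishes on $\{u=0\}$.

An irreducible conic Lagrangian is the conormal variety of its image. Therefore $m[C]=\sum m_i[T^*_{Z_i}X]$ with $m_i>0$. The family $F_{t\alpha}$, $t\in\C$, shows that $L_\alpha$ is rationally equivalent to $L_0$. Intersecting with the zero section gives the formula.
\end{proof}

\section{Intersections of $L_\alpha$ with the zero section}\label{meeting}

When $\cN=\Omega_Y$, the next theorem is due to Popa and Schnell \cite{PS}. We follow their covering construction. In place of Hodge modules we use Higgs line bundles, as Villadsen does in \cite{Vi}.

\begin{thm}\label{zeros}
Let $Y$ be a connected projective manifold of dimension $d\geq1$. Let $\cN\subset\Omega_Y$ be a locally free subsheaf of rank $d$ such that $\det\cN$ is big. Then every section of $\cN$ has a zero.
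\end{thm}

\begin{proof}
Suppose that $\alpha\in H^0(Y,\cN)$ has no zero. This assumption and the hypotheses are preserved by pull-back to a smooth projective generically finite cover of $Y$.

Step 1. \emph{Passing to a cover.}
Let $a:Y\to A$ be the Albanese map and $H$ a symmetric very ample line bundle on $A$. For large $k$, the bundle $(\det\cN)^{k^2}\otimes a^*H^{-1}$ is big. Replace $Y$ by a component of its base change along $[k]:A\to A$. Since $[k]^*H=H^{k^2}$, we obtain a map $h:Y\to A$ such that $\alpha$ is pulled back from $A$ and
$$B=\det\cN\otimes h^*H^{-1}$$
is big. After extracting a root of a section of a power of $B$ and resolving singularities, we may assume that $B$ has a nonzero section.

Step 2. \emph{Degeneration.}
Consider the function $\psi\mapsto\dim H^*(Y,h^*\psi)$ on the torus $\Hom(\pi_1(A),\C^*)$. It attains its minimum $b$ on a nonempty Zariski open set. Unitary characters are Zariski dense, so the minimum is attained at one of them. Let $P\in\mathrm{Pic}^0(A)$ be the corresponding line bundle, and put
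$$K^\bullet=(\Omega_Y^\bullet\otimes h^*P,\ \alpha\wedge).$$
In the spectral sequence $H^q(Y,K^p)\Rightarrow\mathbb H^{p+q}(Y,K^\bullet)$, the first page has total dimension $b$ by (H1). The complex $K^\bullet$ is the Dolbeault complex of a Higgs line bundle pulled back from $A$. So, again by (H1), the limit has total dimension at least $b$. The spectral sequence therefore degenerates, and
\begin{equation}\label{inj}
H^0(Y,K^d)\longrightarrow\mathbb H^d(Y,K^\bullet)\quad\text{is injective.}
\end{equation}

Step 3. \emph{An exact subcomplex.}
The section of $B$ embeds
$$J^\bullet=(\textstyle\bigwedge^\bullet\cN\otimes B^{-1}\otimes h^*P,\ \alpha\wedge)$$
into $K^\bullet$. Since $\alpha$ has no zero, the Koszul complex $J^\bullet$ is exact. Thus $H^0(Y,J^d)$ lies in the kernel of (\ref{inj}), and so it vanishes. But $J^d=h^*(H\otimes P)$ is globally generated, because $H\otimes P$ is a translate of $H$. This is a contradiction.
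\end{proof}

\section{Computation of $e(Z)$ along a period map}\label{period}

\subsection{A formula for the top Chern form}

If only one of the two sums in (\ref{curv}) is present, the sign of the Chern form is known; see \cite{Fi}. To treat both together we use the Gaussian integration known in physics as the Hubbard--Stratonovich transformation.

\begin{lemma}\label{chern}
Let $T$ be a Hermitian holomorphic vector bundle of rank $d$ on a complex manifold of dimension $d$, with curvature $\Theta$. Suppose that at some point, in local coordinates and an orthonormal frame $v_1,\dots,v_d$,
\begin{equation}\label{curv}
R_{jkab}:=-\langle\Theta(\partial_j,\bar\partial_k)v_a,v_b\rangle
=\sum_sB^s_{ja}\overline{B^s_{kb}}+\sum_sA^s_{ka}\overline{A^s_{jb}}
\end{equation}
for finitely many $d\times d$ matrices $A^s,B^s$. Then the Chern form $c_d(T^*)$ is nonnegative at this point. It is positive if some linear combination of the $A^s$ is invertible.
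\end{lemma}

\begin{proof}
We work in the exterior algebra on $4d$ generators $x_j,x'_j,y_j,y'_j$. Put
$$r=\sum R_{jkab}\,x_jy_ax'_ky'_b,\qquad \varepsilon=\prod_jx_jy_jx'_jy'_j,\qquad r^d/d!=\Delta\,\varepsilon .$$
Expanding in $y$ and $y'$ shows that $\Delta$ is, up to a sign depending only on $d$, the coefficient of $\det(\sum_{j,k}R_{jkab}x_jx'_k)_{a,b}$. So the density of $c_d(T^*)$ is a universal constant times $\Delta$. To find its sign, take $R_{jjjj}=1$ and all other entries zero. Then $\Delta=1$ and $c_d(T^*)>0$, so the constant is positive.

Now define the commuting nilpotent elements
\begin{align*}
b_s&=\sum B^s_{ja}x_jy_a,& b'_s&=\sum\overline{B^s_{kb}}x'_ky'_b,\\
a_s&=\sum A^s_{ka}x'_ky_a,& a'_s&=\sum\overline{A^s_{jb}}x_jy'_b .
\end{align*}
By (\ref{curv}) we have $r=\sum b_sb'_s-\sum a_sa'_s$. Let $z_s,w_s$ be independent standard complex Gaussian variables. Then
$$\exp(r)=\mathbb E\,\exp\sum_s\big(z_sb_s+\bar z_sb'_s+w_sa_s-\bar w_sa'_s\big).$$
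The exponent on the right is a bilinear form in $(x,x')$ and $(y,y')$, with matrix
$$Q=\begin{pmatrix}B&-\bar A\\ A&\bar B\end{pmatrix},\qquad B=\sum z_sB^s,\quad A=\sum w_sA^s .$$
Comparing terms of top degree gives $\Delta=\mathbb E\det Q$.

Matrices of this shape form the algebra of $d\times d$ quaternionic matrices. On this algebra $\det$ is real, and the group of units is connected, so $\det Q\geq0$. For $z=0$ we have $\det Q=|\det A|^2$. Under the last hypothesis, $\det Q$ is therefore not identically zero, and $\Delta>0$.
\end{proof}

\subsection{Strict positivity}

By a \emph{variation} we mean a polarized complex variation of Hodge structure. We use the notation of (H3).

\begin{prop}\label{vhs}
Let $Z\subset X$ be irreducible. Suppose that $X$ carries a variation whose period map $q$ is generically immersive on every irreducible subvariety of $Z$, including $Z$. Then $e(Z)>0$.
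\end{prop}

\begin{proof}
Step 1. \emph{Reduction to Chern numbers.}
This step is a local form of the finite push-forward used in \cite{AW}. Let $D$ be the period domain and $m=\dim D$. The bundle $q^*T^*D$ descends to a vector bundle $\cE$ on $X$, with a codifferential $\delta:\cE\to T^*X$.

Partition $Z$ into finitely many smooth connected locally closed subvarieties $S$, such that $q$ is immersive on $S$ and $T^*_ZX|_S\subset T^*_SX$. The part of $\delta^{-1}(T^*_ZX)$ over $S$ lies in the vector bundle
$$G_S=\ker(\cE|_S\to T^*S),$$
whose total space has dimension $m$. On the other hand, $T^*_ZX$ has codimension $n$ in a smooth variety, so every component of its preimage has dimension at least $m$. Hence all components have the expected dimension, and each is the closure of some $G_S$. By \cite[Chapters 7 and 8]{Fu},
$$\delta^*[T^*_ZX]=\sum m_S[\overline{G_S}],$$
where the $m_S$ are nonnegative and not all zero.

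Let $g:Y_S\to\overline S$ be a resolution on which the image of $g^*\cE\to\Omega_{Y_S}$ is locally free, and denote this image by $T_S^*$. The cycle $[\overline{G_S}]$ is the push-forward of the subbundle $\ker(g^*\cE\to T_S^*)$. Since $\delta$ preserves zero sections, we get
$$e(Z)=\sum m_S\int_{Y_S}c_{\dim S}(T_S^*).$$
If $S$ is a point, the integral is $1$. It remains to show that it is positive when $\dim S>0$.

Step 2. \emph{The curvature.}
Pull the Higgs bundle $(E,\theta)$ back to $Y_S$, and write $\theta_j=\theta(\partial_j)$. The dual $T_S$ of $T_S^*$ is a holomorphic subbundle of $\bigoplus_p\Hom(E^p,E^{p-1})\subset\End E$. On a dense open set it has $\theta_1,\dots,\theta_{\dim S}$ as a basis. By continuity, $[\theta_j,v]=0$ for all $v\in T_S$.

Let $\beta$ be the second fundamental form of $T_S$ in $\End E$. By (H3) and the Gauss equation,
$$-\langle\Theta(\partial_j,\bar\partial_k)v_a,v_b\rangle
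=\langle\beta_jv_a,\beta_kv_b\rangle+\langle[\theta_k^*,v_a],[\theta_j^*,v_b]\rangle .$$
This has the form (\ref{curv}), where $A^s_{ka}$ is the $s$-th coordinate of $[\theta_k^*,v_a]$ in an orthonormal basis of $\End E$.

Let $\mu\in\End E$ act by $p$ on $E^p$. Then $[v_a,\mu]=v_a$, so
$$\tr([\theta_k^*,v_a]\mu)=\tr(\theta_k^*v_a)=\langle v_a,\theta_k\rangle .$$
The matrix on the left is a linear combination of the $A^s$. The matrix on the right is invertible on a dense open set. By Lemma \ref{chern}, the top Chern form of $T_S^*$ is nonnegative everywhere and positive on that set.
\end{proof}

The hypothesis of Proposition \ref{vhs} will be checked by the following standard argument.

\begin{lemma}\label{discrete}
Let $W$ be a variation on a connected projective manifold $Y$ whose character takes values in $\Z$. If its period map is nowhere immersive, then every point of $Y$ lies on a curve on whose normalization $W$ has finite monodromy.\end{lemma}

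\begin{proof}
Let $\Gamma$ be the monodromy group. Since $W$ is completely reducible, the trace form is nondegenerate on the span of $\Gamma$. Choose a basis $\gamma_i\in\Gamma$ of this span. The functions $\gamma\mapsto\tr(\gamma\gamma_i)$ are linear coordinates on the span, and they take integer values on $\Gamma$. So $\Gamma$ is discrete, and the period map descends to a holomorphic map $Y\to\Gamma\backslash D$.

The fibers of this map are projective, of positive dimension at every point. On a curve in a fiber, the monodromy lies in a compact subgroup of $\Gamma$, so it is finite.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Semisimple monodromy}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $\dim Z$. A point has $e=1$. Let $\dim Z>0$. Suppose that, on some model of $Z$, a nonzero section of $\cN$ has a zero. The $Z_i$ of Proposition \ref{limit} are then proper subvarieties of $Z$, and there is at least one of them, so $e(Z)>0$. We may therefore assume:
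\begin{equation}\label{star}
\text{on every model of $Z$, distinct sections of $\cN$ have disjoint graphs.}
\end{equation}

Choose a model $f:Y\to X$. The image of $\pi_1(Y)$ in $\pi_1(Z_{\rm norm})$ has finite index. After a finite \'etale cover, we may assume that the Zariski closure $G$ of $\rho(\pi_1(Y))$ is connected and semisimple. Let $Y^\sharp\to Y$ be the finite Galois cover defined by the intersection of all subgroups of $\pi_1(Y)$ of index at most $N^2$.

Let $\cS$ be the set of isomorphism classes of complex local systems $W$ on $Y$ such that
\begin{itemize}
\item[(i)] $\det W$ is trivial;
\item[(ii)] the pull-back of $W$ to $Y^\sharp$ is irreducible;
\item[(iii)] $W$ is a direct summand of $f^*\End V$ for some irreducible local system $V$ on $X$ of rank at most $N$.
\end{itemize}
This set is stable under $\mathrm{Aut}(\C)$.

Every simple factor of the Lie algebra of $G$ gives a member of $\cS$. Indeed, (i) and (ii) hold because $G$ is connected and semisimple. For (iii), note that $f^*\rho$ is completely reducible, so it is isomorphic to the pull-back of the semisimplification $\bigoplus V_i$ of $\rho$. Hence the Lie algebra embeds in $\bigoplus f^*\End V_i$.

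Step 1. \emph{The Higgs field of each $W\in\cS$ is nilpotent.}
By (iii), this Higgs field takes values in $\cN\subset\Omega_Y$. So at each $y\in Y$ it has a finite set of joint eigenvalues in the fiber $\cN_y$. On a suitable model covering $Y$, these sets are the values of finitely many global sections of the Nash bundle. By (\ref{star}), their cardinality does not depend on $y$.

The eigenvalues therefore form an unramified cover of $Y$ of degree at most $N^2$, and this cover is trivial over $Y^\sharp$. On $Y^\sharp$ the Higgs bundle is then the direct sum of its generalized eigenbundles. By (ii) there is only one of them, and by (i) its eigenvalue is zero.

Step 2. \emph{The set $\cS$ is finite.}
Since $f^*\End V$ is completely reducible, being a summand in (iii) is equivalent to the closed condition $\Hom(W,f^*\End V)\neq0$. By Chevalley's theorem, the members of $\cS$ of a given rank form a constructible subset of the character variety of $Y$. By Step 1 and (H2), this subset lies in a compact set. The character variety is affine, so the subset is finite.

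By Proposition \ref{integral}, the characters of the members of $\cS$ take algebraic integer values. Hence the character of
$$\mathbb W=\bigoplus_{W\in\cS}W$$
takes values in $\Z$.

Step 3. \emph{A variation on $X$.}
Let $W\in\cS$, and write $f^*\End V=W\oplus U$ as in (iii). Rescaling the Higgs fields by $t\in\C^*$ gives $f^*\End V_t=W_t\oplus U_t$ and preserves (i)--(iii). So $W_t\in\cS$, and by finiteness and continuity $W_t\cong W$. Thus $W$ is a variation.

Letting $t\to0$, we see that $W$ is a summand of $f^*\End V_0$, where $V_0$ is a variation on $X$. Taking the sum over $\cS$, we obtain a variation $\mathbb V$ on $X$ such that $\mathbb W$ is a summand of the local system $f^*\mathbb V$. By (H1) the same is true of their Higgs bundles.

Step 4. \emph{Conclusion.}
Suppose that the period map of $\mathbb V$ is not generically immersive on some irreducible $Z_1\subset Z$. Choose a connected projective manifold $Y_1$ and a map $Y_1\to Y$ such that $Y_1\to X$ is generically finite onto $Z_1$. By Step 3, the period map of $\mathbb W$ is nowhere immersive on $Y_1$.

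Apply Lemma \ref{discrete} at a general point of $Y_1$. We get a smooth projective curve $C\to Y$, nonconstant in $X$, on which $\mathbb W$ has finite monodromy. Then $\rho(\pi_1(C))$ has finite image in the adjoint group of $G$. The center of $G$ is finite, so $\rho(\pi_1(C))$ is finite. This contradicts largeness.

So Proposition \ref{vhs} applies, and $e(Z)>0$. The statement on perverse sheaves follows from (\ref{index}).
\end{proof}

\subsection{Varieties of general type}

Say that an irreducible $Z\subset X$ is \emph{bounded} if every reductive representation of $\pi_1(X)$ over a non-archimedean local field is bounded on $\pi_1(Z_{\rm norm})$. By (H4), this means that every reduction map $s_\tau$ contracts $Z$ to a point. In particular, subvarieties of a bounded variety are bounded.

\begin{prop}\label{localize}
Let $X$ be of general type and of positive dimension. Then $e(X)$ is a nonempty sum of positive rational multiples of numbers $e(Z_i)$, where every $Z_i$ is bounded.
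\end{prop}

\begin{proof}
Pull back an ample class along each $s_\tau$. Finitely many of these classes, say those of $\tau_1,\dots,\tau_k$, span all the others in $H^2(X,\Q)$. So a subvariety is bounded as soon as $s_{\tau_1},\dots,s_{\tau_k}$ contract it.

Choose a model $f:Y\to X$ of $X$ on which the branches of $\eta_{\tau_1},\dots,\eta_{\tau_k}$ become sections $\alpha_1,\dots,\alpha_r$ of $\cN=f^*\Omega_X$. Let $U$ be their span. For an irreducible $Y'\subset Y$, let $U(Y')\subset U$ consist of the forms whose pull-back to a resolution of $Y'$ is zero. This subspace is determined by the image in $H_1(Y,\Z)$ of the first homology of the resolution. Hence only countably many subspaces occur. Choose $\alpha\in U$ outside all those that are proper.

Since $\det\cN=f^*K_X$ is big, $\alpha$ has a zero by Theorem \ref{zeros}. If $Y'$ is a component of the zero locus, then $\alpha\in U(Y')$, and so $U(Y')=U$. By (H4), $f(Y')$ is bounded. Now apply Proposition \ref{limit}.
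\end{proof}

\begin{proof}[Proof of Theorem \ref{gentype}]
We may assume that $n>0$. Let $\rho$ be the given representation and $N$ its rank.

Step 1. \emph{$X$ is of general type.}
By Proposition \ref{localize}, it suffices to show that $e(Z)>0$ for bounded $Z$. As in \cite{Ey}, use (H2) to choose a variation $V_c$ in each connected component $c$ of $R=\Hom(\pi_1(X),GL_N(\C))$, and put $\mathbb V=\bigoplus V_c$.

Let $Y_1$ be a resolution of an irreducible subvariety of $Z$, and let $\gamma\in\pi_1(Y_1)$. The trace of $\gamma$ is a regular function on $R$, defined over $\Q$. By boundedness, its value at every $\overline\Q$-point is an algebraic integer. On an irreducible variety, a nonconstant function omits only finitely many values. So this function is constant on each $c$. The Galois group permutes the components, and therefore the character of $\mathbb V$ on $Y_1$ takes values in $\Z$.

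Moreover, $\rho$ and one of the $V_c$ have the same character on $Y_1$. Both are completely reducible there, so they are isomorphic on $Y_1$. By Lemma \ref{discrete} and largeness, the period map of $\mathbb V$ is generically immersive on $Y_1$. Proposition \ref{vhs} gives $e(Z)>0$.

Step 2. \emph{$X$ is not of general type.}
By (H5), a finite \'etale cover $X'$ is bimeromorphic to the total space $T$ of a smooth fibration in complex tori of positive dimension. After resolving the base, $T$ is a compact manifold. Since $\rho$ is large, $X'$ contains no rational curves. So the bimeromorphic map $T\to X'$ is holomorphic. It has degree one and identifies the two fundamental groups, which we denote by $\pi$.

By largeness, the fundamental group of a fiber has infinite image in $\pi$. Hence the fiber has a circle factor of infinite order in $\pi$, and its homology with coefficients in the von Neumann algebra of $\pi$ has dimension zero. By the Serre spectral sequence, all $L^2$-Betti numbers of $T$ vanish \cite[Chapter 6]{Lu}. A map of degree one is split surjective on homology with any local coefficients. So all $L^2$-Betti numbers of $X'$ vanish as well, and $\chi(X')=0$. Hence $\chi(X)=0$.
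\end{proof}

\begin{proof}[Proof of Corollary \ref{asph}]
Let $G$ be the Zariski closure of $\pi=\pi_1(M)$, and let $R$ be its solvable radical. If $\pi\cap R$ were nontrivial, the last nontrivial term of its derived series would be an abelian normal subgroup of $\pi$. So $\pi$ embeds in $G/R$. After a finite \'etale cover, we obtain a faithful representation $\rho$ whose image is Zariski dense in a connected semisimple group. It is completely reducible. Its image is torsion-free, since $M$ is aspherical.

Let $Y$ be a resolution of a positive-dimensional irreducible analytic subvariety of $M$. If $\pi_1(Y)$ had finite image in $\pi$, then $Y\to M$ would be null-homotopic. This is impossible, because its K\"ahler volume is positive. So $\rho$ is large. By (H5), $M$ is projective and of general type, and Theorem \ref{gentype} applies.
\end{proof}

\subsection{Positive characteristic}

Proposition \ref{localize} also gives a result for fields of characteristic $p$.

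\begin{prop}
If $X$ is of general type and $\pi_1(X)$ has a large representation $\rho$ over a field of characteristic $p$, then $(-1)^n\chi(X)>0$.
\end{prop}

\begin{proof}
The semisimplification of $\rho$ over an algebraic closure is defined over a finitely generated field $K$. Let $C\subset X$ be a curve. The group $\rho(\pi_1(C_{\rm norm}))$ is infinite, linear and finitely generated, so it has an element of infinite order. Some coefficient $t\in K$ of the characteristic polynomial of this element is transcendental over $\F_p$.

The field $\F_p((t^{-1}))$ has infinite transcendence degree. So $K$ embeds, over $\F_p(t)$, into a finite extension of it. The resulting representation is unbounded on $C$. Thus the only bounded subvarieties are points, and Proposition \ref{localize} gives the claim.
\end{proof}

We do not prove the analogue of Theorem \ref{main} in characteristic $p$, because Step 1 of its proof needs Higgs bundles. We also do not know whether complete reducibility can be dropped from Theorem \ref{gentype}.

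\appendix

\section{Non-abelian Hodge theory}\label{NAH}

Except in (H5), all manifolds here are connected and projective.

\smallskip
(H1) \emph{The Simpson correspondence} \cite[Sections 1 and 2]{S1}. Completely reducible complex local systems are equivalent to polystable Higgs bundles $(E,\theta)$ with vanishing rational Chern classes. The equivalence respects sums, tensor products, duals and pull-backs. Unitary local systems correspond to $\theta=0$. The cohomology of a local system is isomorphic to the hypercohomology of its Dolbeault complex $(E\otimes\Omega^\bullet,\theta\wedge)$.

\smallskip
(H2) \emph{Rescaling} \cite[Section 4]{S1}, \cite[Sections 6 and 7]{S2}. The correspondence is a homeomorphism of moduli spaces, and the locus where $\theta$ is nilpotent is compact. Write $V_t$ for the local system of $(E,t\theta)$. If $V_t\cong V$ for all $t\in\C^*$, then $V$ is a variation. The limit $V_0=\lim_{t\to0}V_t$ always exists and is a variation. Every complex representation can be deformed to a variation.

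\smallskip
(H3) \emph{Variations} \cite[Section 4]{S1}. The Higgs bundle of a variation is an orthogonal sum $E=\bigoplus E^p$. The Higgs field lowers $p$ by one, and it is the differential of the period map. The curvature of the Hodge metric on $E$ is
$$\Theta(\partial_j,\bar\partial_k)=-[\theta_j,\theta_k^*].$$

\smallskip
(H4) \emph{The Katzarkov--Eyssidieux reduction} \cite{Ey,CDY}, in the form given in \cite[Section 2.4]{DW}. A \emph{multivalued one-form} on $X$ is a finite union of irreducible subvarieties of $T^*X$, each finite and surjective over $X$. Let $\tau$ be a reductive representation of $\pi_1(X)$ over a non-archimedean local field. There are a morphism $s_\tau$ from $X$ to a projective variety and a multivalued one-form $\eta_\tau$ such that the following are equivalent for irreducible $Z\subset X$:
\begin{itemize}
\item $\tau(\pi_1(Z_{\rm norm}))$ is bounded;
\item $s_\tau(Z)$ is a point;
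\item every branch of $\eta_\tau$ restricts to zero on the smooth locus of $Z$.
\end{itemize}

\smallskip
(H5) \emph{Structure theorems} \cite[Th\'eor\`emes 1 and 4]{CCE}, which build on work of Zuo. Let $M$ be a compact K\"ahler manifold with a large complex representation $\rho$, so that $M$ is its own Shafarevich variety. Then some finite \'etale cover of $M$ is bimeromorphic to the total space of a smooth fibration in complex tori over a variety of general type. If the image of $\rho$ is torsion-free and Zariski dense in a connected semisimple group, then $M$ is projective and of general type.

\section{Integrality}\label{arith}

Let $f:Y\to X$ be a morphism of connected projective manifolds and $Y^\sharp\to Y$ a finite \'etale Galois cover. Define $\cS$ by conditions (i)--(iii) of Section \ref{proofs}. The proof below is a relative version of the arguments of \cite{EG} and \cite{dJE}. Its second step goes back to Drinfeld \cite{Dr1}.

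We use two theorems about a smooth geometrically connected variety over a finite field of characteristic $p$.

\smallskip
(B1) \emph{De Jong's conjecture} \cite{dJ}, proved by Gaitsgory \cite{Ga}. Let $\F$ be a finite field of characteristic $\ell\neq2,p$. A continuous representation of the arithmetic fundamental group over $\F((t))$ has finite image on the geometric fundamental group.

\smallskip
(B2) \emph{Companions} \cite{La,Dr2}. Fix primes $\ell,\ell'\neq p$ and an isomorphism $\overline\Q_\ell\cong\overline\Q_{\ell'}$. Every semisimple lisse Weil $\overline\Q_\ell$-sheaf $V$ has a unique semisimple companion $V'$ over $\overline\Q_{\ell'}$ with the same Frobenius polynomials. By uniqueness, $V\mapsto V'$ is a bijection that commutes, up to semisimplification, with tensor operations, constant twists and pull-backs.

\begin{prop}\label{integral}
If $\cS$ is finite, then the character of each $W\in\cS$ takes algebraic integer values.
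\end{prop}

\begin{proof}
The set $\cS$ is finite and stable under $\mathrm{Aut}(\C)$. So its members are defined over a ring $\cO$ obtained from the integers of a number field by inverting finitely many primes. Fix a prime $\ell'$ and an isomorphism $\C\cong\overline\Q_{\ell'}$. It suffices to prove that every $W\in\cS$ then has $\ell'$-adically integral traces.

Step 1. \emph{Deformation rings.}
For each $W$ choose $V$ as in (iii). Twisting by a character does not change $\End V$, so we may assume that $\det V$ has finite order. After enlarging $\cO$, it takes values in $\cO$.

Let $M$ be the moduli scheme over $\cO$ of absolutely irreducible representations of $\pi_1(X)$ with the rank and determinant of $V$. In its generic fiber, the condition $\Hom(W,f^*\End(\cdot))\ne0$ defines a nonempty closed subset. Let $M_W\subset M$ be the reduced closure of this subset. By generic smoothness, there is an unramified prime $\lambda$ of $\cO$, of residue characteristic $\ell>2$, such that each $M_W$ has a closed point $x_W$ over $\lambda$ at which it is smooth over $\cO$. Choose $\C\cong\overline\Q_\ell$ inducing $\lambda$.

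The completed local ring $R$ of $M$ at $x_W$ is the universal deformation ring, with fixed determinant, of the representation $x_W$; see \cite{dJE}. It is topologically generated by traces over the Witt ring $\Lambda$ of the residue field $k(x_W)$. The subscheme $M_W$ defines a quotient
$$R_W\cong\Lambda[[t_1,\dots,t_k]]$$
of $R$. This quotient is determined by its $\overline\Q_\ell$-points, which are the deformations satisfying the above condition.

Step 2. \emph{An arithmetic point of $M_W$.}
Spread out the maps $Y^\sharp\to Y\to X$, with base points, and specialize to smooth projective varieties over a finite field $\F_q$. Choose its characteristic $p$ prime to $\ell\ell'$, to the degree of $Y^\sharp\to Y$, and to the orders of all the groups $GL_{N^2}(k(x_W))$.

Specialization of geometric fundamental groups is surjective, and it is bijective on prime-to-$p$ quotients. Hence the members of $\cS$ and the deformations of the $x_W$ descend to the geometric special fibers. Conversely, lisse sheaves on those fibers give local systems on $X$ and $Y$.

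The Frobenius $\Phi$ acts on the geometric fundamental groups, compatibly with the two maps. Let $V_1$ be any $\overline\Q_\ell$-point of $R_W$. Then $\Phi^*W$ occurs in $f^*\End(\Phi^*V_1)$, so $\Phi^*W\in\cS$. After enlarging $\F_q$, we may therefore assume that $\Phi$ fixes every $W$, every $x_W$ and the chosen determinants. Then $\Phi$ acts on $R_W$.

The fixed scheme is defined by the $k$ equations $\Phi(t_i)=t_i$, so it has dimension at least one. We claim that its reduction modulo $\ell$ has dimension zero. Otherwise there is a nonconstant $\Phi$-invariant deformation over some $\F[[t]]$. Its adjoint representation extends to the arithmetic fundamental group, so it has finite geometric image by (B1). Since the determinant has finite order, the deformation itself has finite image. Its traces are then constant, which is a contradiction.

So the fixed scheme has a $\overline\Q_\ell$-point. This point underlies a geometrically irreducible Weil sheaf $V_W$. Since $\Phi$ fixes $W$, some constituent $\widetilde W$ of the Weil sheaf $f^*\End V_W$ is geometrically isomorphic to $W$.

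Step 3. \emph{Counting.}
By (B2), the companion $\widetilde W'$ is a constituent of $f^*\End V_W'$. Let $W'$ be the local system on $Y$ that it defines.

A Weil sheaf is geometrically irreducible exactly when it stays irreducible over every finite extension of $\F_q$. So companions preserve this property, on each of the three varieties. They also preserve geometric triviality of the determinant. Hence $W'\in\cS$, using $\overline\Q_{\ell'}\cong\C$.

Two geometrically irreducible Weil sheaves are geometrically isomorphic exactly when they differ by a constant twist. So $W\mapsto W'$ is injective. Since $\cS$ is finite, it is also surjective. Each $W'$ extends to a continuous $\ell'$-adic representation of a profinite group, so its traces are $\ell'$-adically integral.
\end{proof}

\end{document}
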